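\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}

\title[Local Problems on Trees: A Short Proof]{Computable and Baire Measurable
Solutions of Local Problems on Trees: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Weilacher's theorem that a local problem has computable
solutions on all highly computable $\Delta$-regular forests exactly when it has
Baire measurable solutions on all Borel $\Delta$-regular forests. The main step is
to fix a minimal set of vertex configurations that suffices for computable
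solutions. Each program can then be defeated by switching a single pair of edges.
The same idea proves the companion theorem on computable and continuous solutions.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the definability of solutions to locally checkable labeling
problems (LCLs) on forests. We work in the half edge formalism of \cite{trees} and
\cite{W}, with a fixed $\Delta \geq 2$.

\begin{definition}
A \textit{$\Delta$-regular graph} consists of a vertex set $X$, an edge set $E$, and
an incidence relation $G \subset X \times E$, whose members are called \textit{half
edges}. Each vertex lies on exactly $\Delta$ edges, and two vertices share at most one
edge. An edge has either two endpoints, which are then \textit{adjacent}, or only one,
in which case the edge and its half edge are \textit{virtual}. A graph without virtual
edges is \textit{truly} $\Delta$-regular. We regard such a graph as an ordinary one,
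and its half edges as ordered pairs of adjacent vertices.
\end{definition}

Paths, distances, balls $B(x,r)$ and forests are defined from adjacency. A
\textit{subtree} of a forest is a nonempty connected set of vertices, and an
\textit{invariant} set is a union of components.

\begin{definition}
An \textit{LCL} is a triple $\Pi = (\Sigma,\V,\E)$, with $\Sigma$ a finite set of
labels, $\V$ a set of $\Delta$-element multisets of labels, and $\E$ a set of
$2$-element multisets of labels. Under a labeling $c : G \to \Sigma$, the
\textit{configuration} $c(x)$ of a vertex $x$ is the multiset of labels on its half
edges. We call $c$ a \textit{$\Pi$-coloring} if all configurations lie in $\V$ and the
two labels on each non-virtual edge form a member of $\E$.
\end{definition}

Bernshteyn \cite{Ber1} connected descriptive combinatorics with distributed
algorithms, and Brandt, Chang, Greb\'ik, Grunau, Rozho\v{n} and Vidny\'anszky
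\cite{trees,trees2} worked this connection out for regular forests. Qian and Weilacher
\cite{QW} found parallels with computable combinatorics, which Weilacher \cite{W}
turned into theorems about the following classes. (For the situation on grids, see
\cite{BBLW}.)

\begin{definition}
Let $\Pi$ be an LCL.
\begin{enumerate}
\item $\Pi \in \textnormal{BAIRE}$ if each truly $\Delta$-regular Borel forest on a
Polish space has a Borel $\Pi$-coloring on some invariant comeager Borel set.
\item A truly $\Delta$-regular Borel graph on a zero-dimensional Polish space is
\textit{continuous} if the set $N(U)$ of neighbors of each clopen set $U$ is clopen.
$\Pi \in \textnormal{CONTINUOUS}$ if each continuous forest has a continuous
$\Pi$-coloring.
\item A $\Delta$-regular graph is \textit{computable} if $X$, $E$ and $G$ are
decidable sets (of finite objects, coded by natural numbers).
$\Pi \in \textnormal{COMPUTABLE}$ if each computable forest has a computable
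$\Pi$-coloring.
\item A computable graph is \textit{highly computable} if the number of neighbors of a
vertex is computable, so that balls can be computed. $\Pi \in \textnormal{HCOMP}$ if
each highly computable forest has a computable $\Pi$-coloring.
\end{enumerate}
\end{definition}

Our aim is a simpler proof of the main result of \cite{W}.

\begin{theorem}[Weilacher]\label{th:main}
$\textnormal{BAIRE} = \textnormal{HCOMP}$.
\end{theorem}

As in \cite{W}, both classes are identified with the class of \textit{full} problems,
defined below. The bulk of the original proof shows that problems in HCOMP are full.
Against each program, it grows a forest from more than $(4|\V|)^{|\V|}$ isolated
vertices. It then joins components in up to $|\V|$ rounds, using the pigeonhole
principle to maintain a stock of every configuration seen so far.

Our contribution is Proposition \ref{prop:switch}, which replaces this construction.
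We discard configurations in advance, for as long as the problem stays computably
solvable. Each surviving configuration is then unavoidable on some forest, so it is
enough to wait for two of them to appear and make one change to the graph. There are no
rounds, no stock and no counting. The tactic of joining components after a program has
committed itself is classical \cite{MR,Bean}, and is also the one used in \cite{W}.

The proof in \cite{W} quotes two results from \cite{trees}: an algorithm for full
problems, and Bernshteyn's characterization of BAIRE. We prove both, by compact
versions of the known arguments, so that only textbook facts \cite{Kechris} are
assumed. A reader who takes Bernshteyn's theorem as given, as \cite{W} does, needs only
Section \ref{sec:hcomp}.

In Section \ref{sec:comp}, which is independent of the rest, minimality also yields the
second result of \cite{W}.

\begin{theorem}[Weilacher]\label{th:comp}
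$\textnormal{COMPUTABLE} \subsetneq \textnormal{CONTINUOUS}$. Furthermore, a problem in
\textnormal{COMPUTABLE} has computable solutions on all computable $\Delta$-regular
graphs and continuous solutions on all continuous ones, acyclic or not.
\end{theorem}

\section{Highly Computable Forests}\label{sec:hcomp}

Fix an LCL $\Pi = (\Sigma,\V,\E)$. The following is Bernshteyn's condition
\cite[Definition 6.2]{trees}, slightly rephrased.

\begin{definition}
Let $\W \subset \V$. A \textit{$\W$-coloring} is a $\Pi$-coloring all of whose
configurations lie in $\W$. A \textit{$\W$-state} is a pair $(a,\alpha)$ with
$\alpha \in a \in \W$. Under a labeling $c$, the half edge $(x,e)$ has \textit{state}
$(c(x),c(x,e))$.

Consider a path of length $n \geq 1$, made $\Delta$-regular by adding virtual edges. We
say $\W$ \textit{joins $p$ to $q$ in length $n$} if this graph has a $\W$-coloring in
which the first and last half edges along the path have states $p$ and $q$. For
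$l \geq 1$, we call $\W$ \textit{$l$-full} if it is nonempty and joins any two
$\W$-states in every length $n \geq l$. We call $\Pi$ \textit{full} if some $\W$ is
$l$-full for some $l$.
\end{definition}

\begin{theorem}\label{th:hcomp}
$\Pi \in \textnormal{HCOMP}$ if and only if $\Pi$ is full.
\end{theorem}

We begin with the reverse direction. To color a set of vertices means to label all
their half edges, the constraint $\E$ being imposed on the edges with two endpoints in
the set. The first lemma is the finite content of \cite[Proposition 6.4]{trees}.

\begin{lemma}\label{lem:extend}
Let $\W$ be $l$-full, let $K$ be a finite subtree of a $\Delta$-regular forest, and let
$C_1,\ldots,C_k \subset K$ be subtrees at pairwise distance at least $2l$. Then any
$\W$-colorings of the $C_i$ extend to a $\W$-coloring of $K$.
\end{lemma}

\begin{proof}
We grow a colored subtree $S \subset K$, keeping each $C_i$ either inside $S$ or at
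distance at least $l$ from it. Start with $C_1$, or with a single vertex if $k = 0$.

If some $C_i$ is at distance exactly $l$ from $S$, color the path between them by
fullness, and add this path and $C_i$ to $S$. The new vertices are within $l$ of $C_i$,
hence at least $l$ from every other $C_j$. If there is no such $C_i$, add any vertex of
$K \setminus S$ adjacent to $S$. To color it, let $p$ be the state of the half edge
pointing to it from $S$, and copy the second vertex of a coloring that joins $p$ to
$p$. Since $K$ is a tree, neither move creates any further edge to check. Continue
until $S = K$.
\end{proof}

The sets built in the next proof are a variant of \textit{toast}; see \cite{CM} and
\cite[Proposition 6.1]{trees}. We state the lemma so that it serves in both settings.

\begin{lemma}\label{lem:sparse}
Let $\W$ be $l$-full and put $r_n = 5^n l$. Let $T$ be a $\Delta$-regular forest with
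vertex set $\bigcup_{n \in \omega} A_n$, where distinct vertices of $A_n$ are more than
$4r_n$ apart. Then $T$ has a $\W$-coloring. It can be taken computable if $T$ is highly
computable and the $A_n$ are uniformly decidable, and Borel if $T$ and the $A_n$ are
Borel.
\end{lemma}

\begin{proof}
For $x \in A_n$, define the \textit{piece} $K_n(x)$ as follows. Start with $K = \{x\}$.
For $i = n-1,\ldots,0$ in turn, add to $K$ all the balls $B(y,2r_i)$, $y \in A_i$, that
meet it. The set $K$ stays connected, and round $i$ adds only vertices within $4r_i$ of
it. Since $\sum_{j<i} 4r_j = r_i - l$, we have $K_i(y) \subset B(y,r_i - l)$ for every
piece. We claim:
\begin{equation}\tag{$*$}
\text{if $i \leq n$, then $K_i(y) \subset K_n(x)$ or these pieces are more than $2l$
apart.}
\end{equation}
For $i = n$ this follows from the spacing of $A_n$. Let $i < n$. If $B(y,2r_i)$ is
added in round $i$, then so is $K_i(y)$. Otherwise this ball misses $K$ after round
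$i$, because the balls of that round are pairwise disjoint. The later rounds add only
vertices within $r_i - l$ of $K$, so the two pieces are more than
$2r_i - 2(r_i - l) = 2l$ apart.

Now color the pieces in order of $n$. By $(*)$, distinct pieces of level $n$ are
disjoint, each earlier piece meeting $K_n(x)$ lies inside it, and the maximal ones among
these are more than $2l$ apart. So Lemma \ref{lem:extend} extends the coloring to
$K_n(x)$. Every vertex lies in a piece, and by $(*)$ adjacent vertices lie in a common
piece. The result is therefore a $\W$-coloring.

Always choose the lexicographically first extension, using an order on $\Sigma$ and a
computable or Borel linear order on the half edges. The labels at $x \in A_n$ are then
computed from the graph, the order and $A_0,\ldots,A_n$, restricted to a ball around
$x$ whose radius depends only on $n$. This gives the last assertion.
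\end{proof}

For a highly computable forest with vertex set $X \subset \omega$, take
$A_n = X \cap \{n\}$. Thus full problems lie in HCOMP. We come to the forward direction
of Theorem \ref{th:hcomp}.

\begin{prop}\label{prop:switch}
If every computable truly $\Delta$-regular forest has a computable $\Pi$-coloring, then
$\Pi$ is full.
\end{prop}

\begin{proof}
Let $\F$ be the class of truly $\Delta$-regular forests on $\omega$ with decidable
adjacency relation. These are highly computable, with the adjacent pairs as edges. Call
$\W \subset \V$ \textit{sufficient} if every forest in $\F$ has a computable
$\W$-coloring. Then $\V$ is sufficient and $\emptyset$ is not. Fix a minimal sufficient
set $\W$.

Suppose $\W$ is not $l$-full for any $l$. As there are finitely many states, there are
$\W$-states $p = (a,\alpha)$ and $q = (b,\beta)$ for which
\[
L = \{ n \geq 1 \mid \W \text{ does not join $p$ to $q$ in length } n \}
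\]
is infinite. This set is decidable, by trying all labelings of a path. By minimality,
there are $F_a, F_b \in \F$ such that every computable $\W$-coloring of $F_a$ uses $a$,
and every computable $\W$-coloring of $F_b$ uses $b$. Let $F \in \F$ consist of a copy
of $F_a$ on the even numbers and a copy of $F_b$ on the odd numbers.

Let $(\phi_t)$ effectively list the partial computable functions
$\omega^3 \to \Sigma$, and put $c_t(x,y) = \phi_t(t,x,y)$. For each $t$ we define a
forest $F_t$. Search for an even half edge $(x_0,x_1)$ and an odd half edge $(y_0,y_1)$
of $F$ to which $c_t$, read as a partial labeling of $F$, gives the states $p$ and $q$.
At step $s$ of the search, try all $x_0,y_0 < s$, allowing $s$ steps for each
computation. If the search never succeeds, let $F_t = F$.

If it first succeeds at step $s$, computably extend the half edges found to rays
$x_0,x_1,\ldots$ and $y_0,y_1,\ldots$ in $F$. Almost all vertices of these rays exceed
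$s$, and $L$ is infinite. So we can find $i,j$ with
\[
i+j+1 \in L \qquad\text{and}\qquad x_i,\ x_{i+1},\ y_j,\ y_{j+1} > s.
\]
Obtain $F_t$ from $F$ by replacing the edges $x_ix_{i+1}$ and $y_jy_{j+1}$ with
$x_iy_j$ and $x_{i+1}y_{j+1}$. This cuts two different trees in two and pairs up the
halves anew, so $F_t$ is a truly $\Delta$-regular forest.

To decide whether $u$ and $v$ are adjacent in $F_t$, run the search through step
$\max(u,v)$. If it has succeeded, we can compute the switch. If not, no later switch
involves $u$ or $v$, and the answer is the same as in $F$. Hence the disjoint union of
the $F_t$, placed on the columns $\{t\} \times \omega$ of
$\omega \times \omega \cong \omega$, belongs to $\F$. It has a computable
$\W$-coloring, which is given by some $\phi_t$, the first argument naming the column.
For this $t$, the function $c_t$ is a computable $\W$-coloring of $F_t$.

The search for this $t$ succeeds. Otherwise $F_t = F$, so $c_t$ uses $a$ at an even
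vertex and $b$ at an odd vertex, and the search would find them. The switch leaves the
half edges at $x_0$ and $y_0$ alone. So on the path
$x_0,\ldots,x_i,y_j,\ldots,y_0$ of $F_t$, the coloring $c_t$ joins $p$ to $q$ in length
$i+j+1 \in L$, a contradiction.
\end{proof}

\section{Borel Forests}\label{sec:baire}

Theorem \ref{th:main} follows from Theorem \ref{th:hcomp} and the next result
\cite[Theorem 6.3]{trees}. We include a proof for completeness; its ideas are not new.

\begin{theorem}[Bernshteyn]
$\Pi \in \textnormal{BAIRE}$ if and only if $\Pi$ is full.
\end{theorem}

\begin{proof}
Let $\W$ be $l$-full, and let $T$ be a truly $\Delta$-regular Borel forest on a Polish
space with basis $(U_k)_{k \in \omega}$. We follow Marks and Unger
\cite[Lemma 3.1]{MU}. For $z \in \omega^\omega$, the Borel sets
\[
A_n^z = \{ x \mid U_{z(n)} \cap B(x,4r_n) = \{x\} \}
\]
have the spacing required in Lemma \ref{lem:sparse}. For each $x$ and $n$, some value
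of $z(n)$ puts $x$ in $A_n^z$. Thus for each $x$, comeager many $z$ have the whole
(countable) component of $x$ inside $\bigcup_n A_n^z$. By the Kuratowski--Ulam theorem,
there is a $z$ for which the invariant Borel set of such $x$ is comeager. Apply Lemma
\ref{lem:sparse} on this set.

Conversely, let $\Pi \in \textnormal{BAIRE}$. Let $R$ be the truly $\Delta$-regular
tree, $o$ one of its vertices, and $Y \subset \R^R$ the dense $G_\delta$ set of
injections. Write $[y,v]$ for the isomorphism type of $R$ with vertex labeling
$y \in Y$ and root $v$. The space of these types is the quotient of $Y$ by the compact
group of automorphisms fixing $o$. It is therefore Polish, and $y \mapsto [y,o]$ is
continuous and open. Make $[y,u]$ and $[y,v]$ adjacent whenever $u$ and $v$ are. This
relation is closed, and since $y$ is injective, $v \mapsto [y,v]$ is an isomorphism of
$R$ onto a component.

This Borel forest has a Borel $\Pi$-coloring $c$ on an invariant comeager Borel set. So
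for all $y$ in an $\mathrm{Aut}(R)$-invariant comeager Borel subset of $\R^R$,
\[
c_y(u,v) = c([y,u],[y,v])
\]
is a $\Pi$-coloring of $R$. It is Borel in $y$, and
$c_{y \circ g}(u,v) = c_y(gu,gv)$ for $g \in \mathrm{Aut}(R)$. Let $\W$ be the set of
configurations equal to $c_y(o)$ for nonmeager many $y$. Any other vertex gives the
same set, so $c_y$ is a $\W$-coloring for comeager many $y$. In particular
$\W \neq \emptyset$.

For each $\W$-state $p$, some half edge $h_p$ at $o$ has state $p$ under $c_y$ for
nonmeager many $y$, hence for comeager many $y$ in a nonempty basic open set
$O_p \subset \R^R$. Choose $r$ so that every $O_p$ constrains only coordinates in
$B(o,r)$. Given $\W$-states $p,q$ and a path in $R$ of length $n > 2r$, move $h_p$ and
$h_q$ by automorphisms to the first and last half edges along the path. The
corresponding translates of $O_p$ and $O_q$ constrain disjoint sets of coordinates, so
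they intersect. For generic $y$ in the intersection, $c_y$ joins $p$ to $q$ along the
path. Thus $\W$ is $(2r+1)$-full.
\end{proof}

\section{Computable Forests}\label{sec:comp}

Here we prove Theorem \ref{th:comp}, using the condition that \cite{W} introduced for
this purpose.

\begin{definition}
A set $S \subset \Sigma$ is \textit{greedy} if for all $0 \leq k \leq \Delta$ and
$\alpha_0,\ldots,\alpha_{k-1} \in S$, there is
$\{\beta_0,\ldots,\beta_{\Delta-1}\} \in \V$ with $\{\alpha_i,\beta_i\} \in \E$ for
$i < k$ and $\beta_i \in S$ for $i \geq k$.
\end{definition}

The easy direction is proved as in \cite{W}, with standard continuity arguments
(cf.\ \cite{Ber2}).

\begin{prop}\label{prop:greedy}
If $\Pi$ has a greedy set $S$, then computable $\Delta$-regular graphs have computable
$\Pi$-colorings, and continuous ones have continuous $\Pi$-colorings.
\end{prop}

\begin{proof}
Partition the vertex set $X$ into independent sets $I_0,I_1,\ldots$ and color these in
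order. Since $S$ is greedy, each vertex can be colored consistently with its earlier
neighbors, using labels from $S$ on all its other edges. For a computable graph with
$X \subset \omega$, take $I_n = X \cap \{n\}$. This is effective, because we can test
which smaller vertices share an edge with $n$.

For a continuous graph, embed $X$ in $2^\omega$ and list the neighbors of $x$
lexicographically as $f_0(x) < \cdots < f_{\Delta-1}(x)$. Each $f_j$ is continuous: if
$U_0 < \cdots < U_{\Delta-1}$ are small clopen neighborhoods of these points, then
every member of the clopen set $\bigcap_j N(U_j)$ has exactly one neighbor in each
$U_j$. So the \textit{port} function $\pi(x,f_j(x)) = j$ on half edges has finitely
many fibers, all closed, and is continuous. Each $x$ has an independent clopen
neighborhood of the form $U \setminus N(U)$, so the $I_n$ can be taken clopen. Choose
the labels at $x$, port by port, as a fixed function of which ports lead to earlier
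neighbors and which labels those neighbors show to $x$. By induction on $n$, these
choices are locally constant on $I_n$.
\end{proof}

\begin{prop}\label{prop:minimal}
If $\Pi \in \textnormal{COMPUTABLE}$, then $\Pi$ has a greedy set.
\end{prop}

\begin{proof}
Call a $\Pi$-coloring \textit{$S$-good} if all virtual half edges have labels in $S$.
Let $S \subset \Sigma$ be minimal such that every computable forest has a computable
$S$-good coloring, and let $\alpha_0,\ldots,\alpha_{k-1} \in S$ with $k \leq \Delta$.
By minimality, for each $i < k$ there is a computable forest $F_i$ on which every
computable $S$-good coloring gives the label $\alpha_i$ to a virtual half edge.

We build a forest $T$ in disjoint parts, one for each partial computable labeling
$\phi_t$. In part $t$, enumerate disjoint copies of $F_0,\ldots,F_{k-1}$, adding each
vertex together with its $\Delta$ edges. Stop as soon as, for every $i < k$, $\phi_t$
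has been seen to put $\alpha_i$ on the half edge of some edge $e_i$ of the $i$-th copy
that has only one endpoint so far. On stopping, add a last vertex $z$, incident to
$e_0,\ldots,e_{k-1}$ and to $\Delta - k$ new virtual edges. Let the name of each vertex
and edge record $t$ and the step at which it appears. Then $T$ is a computable
$\Delta$-regular forest, so some $\phi_t$ is an $S$-good coloring of it.

If part $t$ never stopped, it would consist of computable copies of the $F_i$. Each
would have a virtual half edge labeled $\alpha_i$, and the stopping condition would
eventually hold. So $z$ exists, and its labels are the required $\beta_i$.
\end{proof}

It remains to see that the inclusion in Theorem \ref{th:comp} is strict. Consider the
LCL with $\Sigma = \Delta \times \Delta$ in which the labels at each vertex have
distinct first coordinates, and each edge carries a pair $\{(i,j),(j,i)\}$. On a
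continuous graph, $(x,y) \mapsto (\pi(x,y),\pi(y,x))$ is a continuous solution. But no
set $S$ is greedy: the case $k = 0$ forces $S \neq \emptyset$, and then $k = 2$ with
$\alpha_0 = \alpha_1$ forces $\beta_0 = \beta_1$, which is forbidden. By Proposition
\ref{prop:minimal}, this problem is not in COMPUTABLE.

\end{document}
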